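\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bs}{\mathbf s}
\newcommand{\bq}{\mathbf q}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\bk}{\mathbf k}
\newcommand{\End}{\operatorname{End}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\numberwithin{equation}{section}

\begin{document}

\title[Pencils with periodic monodromy]{A short proof of the periodic
monodromy theorem for pencils of flat connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
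We give a short proof of the theorem of Etingof and Varchenko that a pencil of
flat connections $\nabla(s_1,\dots,s_n)$ has {\bf periodic monodromy} exactly
when its monodromy comes from a Galois-stable representation over the field of
algebraic functions of $e^{2\pi is_j}$. The analytic part of the proof is a
dimension count and the maximum principle. The algebraic part is row reduction
of the equations of a conjugacy class.

The original statement overlooks an exceptional set of parameters and is false
as printed. We determine this set. Our version implies the printed one for every
pencil for which the latter is true, in particular when the monodromy is
generically semisimple.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a smooth irreducible complex variety. A {\bf pencil of flat
connections} on $X$ is a family
$$
\nabla(\bs)=d-s_1B_1-\dots-s_nB_n,\qquad
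B_j\in\Omega^1(X)\otimes{\rm Mat}_N(\CC),
$$
whose members are flat for all $\bs\in\CC^n$. It has {\bf periodic monodromy} if
its monodromy representation $\rho_\bs$ is generically unchanged, up to
isomorphism, by integer shifts of $\bs$. Put
$E(\bs):=(e^{2\pi is_1},\dots,e^{2\pi is_n})$. The main theorem of Etingof and
Varchenko on such pencils (\cite{EV}, Theorem 3.9) says that periodic monodromy
is equivalent to the existence of a Galois-stable representation $\eta$, defined
on a finite cover of a Zariski open set $U\subset(\CC^\times)^n$, with
$\rho_\bs\cong\eta|_{E(\bs)}$. It also says that $\eta$ is unique up to
conjugation. Our goal is a simpler proof of this theorem.

The statement needs one correction. In \cite{EV} the isomorphism
$\rho_\bs\cong\eta|_{E(\bs)}$ is asserted for {\it all} $\bs\in E^{-1}(U)$, and
this is false already in rank $2$ (Example \ref{counter}). One has to exclude
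the proper analytic subset $J\subset\CC^n$ on which $\dim\End\rho_\bs$ jumps.
Theorem \ref{main} below is the original theorem with this single change. The
change is the smallest possible: for the $\eta$ and $U$ that we construct, the
isomorphism holds at $\bs\in E^{-1}(U)$ if and only if $\bs\notin J$, and
whenever the printed statement is true, it follows from ours by shrinking $U$.

The only earlier proof that we know is the one in \cite{EV}, and it has two
parts. The first shows that a periodic quotient of exponentially bounded entire
functions is rational in $E(\bs)$. It uses the count of zeros of entire
functions, a growth estimate for their quotient, and the Hurwitz--Weierstrass
theorem on separately rational functions. The second cuts the conjugacy class of
$\rho_\bs$ by a generic affine subspace, and requires the intersection to define
a meromorphic map to a symmetric power, with coordinates to which the first part
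applies.

We keep from \cite{EV} the idea of deducing rationality from exponential bounds,
but replace both arguments. In the first part we find the numerator and
denominator of the rational function by solving a finite linear system, in all
variables at once. In the second part we use the equations of the conjugacy
class instead of a slice. In reduced row echelon form these equations have
periodic coefficients, so they are rational in $E(\bs)$. The existence,
Galois-stability and uniqueness of $\eta$, as well as the exceptional set, are
then read off from them. Besides basic complex analysis and algebraic geometry,
we quote only Chevalley's elimination of quantifiers, which is also used in
\cite{EV}, and the fact that the boundary of an orbit consists of smaller
orbits.

The individual devices are classical. Lemma \ref{zeros} is a form of Carlson's
theorem (\cite{C}) with multiplicities. The dimension count in Proposition
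\ref{fixed} is Pad\'e approximation, used in the manner of Siegel's auxiliary
functions (\cite{S}). The row reduction is Weil's construction of the field of
definition of an ideal (\cite{W}, Chapter I).

Section 2 contains the preliminaries, including all of the complex analysis. In
Section 3 we state and prove the theorem. Section 4, which the proof does not
use, shows that the correction is unnecessary for generically semisimple
monodromy and necessary in general.

\section{Preliminaries}

\subsection{Galois-stable representations}

Let $q_j:=e^{2\pi is_j}$, $\bq:=(q_1,\dots,q_n)$, and let $K:=\CC(\bq)$ be the
function field of $(\CC^\times)^n$. A representation
$\eta:\Gamma\to GL_N(\overline K)$ of a finitely generated group is
{\bf Galois-stable} if $\sigma(\eta)\cong\eta$ for all
$\sigma\in{\rm Gal}(\overline K/K)$.

The entries of any representation $\eta:\Gamma\to GL_N(\overline K)$ lie in a
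finite Galois extension of $K$. Hence $\eta$ takes values in
$GL_N(\CC[\widetilde U])$ for some connected finite unramified Galois cover
$p:\widetilde U\to U$ of a nonempty affine open set $U\subset(\CC^\times)^n$, and
it has a specialization $\eta|_{\widetilde\ba}$ at each
$\widetilde\ba\in\widetilde U$. For $\ba\in U$, a statement about $\eta|_\ba$
means that statement for all $\eta|_{\widetilde\ba}$ with $p(\widetilde\ba)=\ba$.
Since $p$ is finite, any proper closed subvariety of $\widetilde U$ can be
removed by shrinking $U$.

\subsection{Quotients of exponentially bounded functions}

Put $\norm{\bs}:=\sum_j|s_j|$. An entire function on $\CC^n$ is
{\bf exponentially bounded} if it is $O(e^{C\norm{\bs}})$ for some $C$. These
functions form an integral domain $\mathcal E$, whose fraction field $F$ contains
$K$. Let $\tau_j$ be the automorphism $f(\bs)\mapsto f(\bs+\be_j)$ of $F$, where
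$\be_1,\dots,\be_n$ is the standard basis of $\CC^n$.

\begin{lemma}\label{zeros}
Let $C,D$ be positive integers and $M:=2D+C$. Let $\Phi$ be an entire function
on $\CC^n$ with
$$
\Phi(\bs)=O\big(e^{C\norm{\bs}+2\pi D\norm{{\rm Im}\,\bs}}\big).
$$
If $\partial^\alpha\Phi$ vanishes on $\ZZ^n$ for all
$\alpha\in\{0,\dots,M-1\}^n$, then $\Phi=0$.
\end{lemma}

\begin{proof}
Let $n=1$, and denote the variable by $z=x+iy$. The function
$\Psi(z):=\Phi(z)/\sin^M\pi z$ is entire. Since
$|\sin\pi z|^2=\sin^2\pi x+\sinh^2\pi y$, on the square contours
$\max(|x|,|y|)=k+\frac12$, $k=0,1,\dots$, we have
$|\sin\pi z|\ge\frac14e^{\pi|y|}$, hence $\Psi(z)=O(e^{C|z|-\pi C|y|})$. The
contours are invariant under $z\mapsto iz$, so on them
$$
\Psi(z)\Psi(iz)=O\big(e^{2C|z|-\pi C(|x|+|y|)}\big)=O\big(e^{(2-\pi)C|z|}\big),
$$
which tends to $0$ as $k\to\infty$. By the maximum principle
$\Psi(z)\Psi(iz)$ vanishes identically, so $\Phi=0$.

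For $n>1$ write $\bs=(\bs',s_n)$. By Cauchy's inequalities, for $k\in\ZZ$ and
$0\le l<M$ the function $(\partial_n^l\Phi)(\bs',k)$ satisfies the hypotheses in
$n-1$ variables, so it is zero by induction. Now apply the case $n=1$ to
$\Phi(\bs',\cdot)$ for each $\bs'$.
\end{proof}

The next statement is Lemma 2.3 of \cite{EV}; the proof is different.

\begin{proposition}\label{fixed}
If $f\in F$ is fixed by $\tau_1,\dots,\tau_n$, then $f\in K$.
\end{proposition}

\begin{proof}
Write $f=g/h$ with $g,h$ entire and $O(e^{C\norm{\bs}})$, where $C$ is a positive
integer. Translations of $\bs$ preserve $K$, so we may assume that $h(0)\ne0$.
Choose $D$ so large that
$$
2(2D+1)^n>M^n,\qquad M:=2D+C.
$$
The left side is the dimension of the space of pairs $(P,Q)$ of Laurent
polynomials in $\bq$ with all exponents in $[-D,D]$. So some nonzero pair, viewed
as a pair of functions of $\bs$, satisfies the $M^n$ linear equations
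$$
\partial^\alpha(P-Qf)(0)=0,\qquad\alpha\in\{0,\dots,M-1\}^n.
$$
The entire function $\Phi:=Ph-Qg$ obeys the bound of Lemma \ref{zeros}. By
periodicity,
$$
\Phi(\bs+\bk)=h(\bs+\bk)\,(P-Qf)(\bs)
$$
for $\bk\in\ZZ^n$ and $\bs$ near $0$. So the Leibniz rule gives
$\partial^\alpha\Phi(\bk)=0$ for the same $\alpha$. Hence $\Phi=0$, that is,
$P=Qf$. As $(P,Q)\ne0$, we get $Q\ne0$ and $f=P/Q$.
\end{proof}

\subsection{Specialization of algebraic conditions}

An {\bf algebraic condition} on $z=(z_1,\dots,z_m)$ is a finite formula built
from polynomial equations with complex coefficients by means of ``and'', ``or'',
``not'' and quantifiers over the field. For instance, ``this matrix has rank $k$''
and ``these two tuples of matrices are conjugate'' are algebraic conditions.
Chevalley's elimination of quantifiers (\cite{M}, Theorem 3.2.2) states that such
a condition is equivalent to a Boolean combination of finitely many equations
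$H_l(z)=0$, $H_l\in\CC[z]$, the same for all algebraically closed fields
containing $\CC$.

\begin{lemma}\label{special}
Let $R=\mathcal E$ and $S=\CC^n$, or let $R=\CC[S]$ for an irreducible affine
variety $S$. Given an algebraic condition and $f\in R^m$, there is a nonzero
$h\in R$ with the following property. For any algebraically closed field
$L\supset R$ and any $s\in S$ with $h(s)\ne0$, the condition holds for $f$ over
$L$ if and only if it holds for $f(s)$ over $\CC$. In particular, its validity
for $f$ does not depend on $L$.
\end{lemma}

\begin{proof}
Take for $h$ the product of those $H_l(f)$ which are nonzero in $R$.
\end{proof}

\section{Pencils with periodic monodromy}

\subsection{The monodromy of a pencil}

Let $\nabla$ be a pencil of rank $N$ on $X$, and let
$\rho_\bs:\Gamma\to GL_N(\CC)$ be the monodromy representation of $\nabla(\bs)$,
where $\Gamma:=\pi_1(X,\mathbf x_0)$.

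\begin{definition}[\cite{EV}, Definition 3.8]
The pencil $\nabla$ has {\bf periodic monodromy} if none of the sets
$S_j:=\{\bs:\rho_\bs\cong\rho_{\bs+\be_j}\}$, $1\le j\le n$, can be covered by
countably many proper analytic subsets of $\CC^n$.
\end{definition}

The group $\Gamma$ is finitely generated. We fix $r$ generators and regard
representations as points of $Y:={\rm Mat}_N^{\,r}$, on which $GL_N$ acts by
conjugation. Transport along a loop is governed by an equation
$u'(t)=\sum_js_jb_j(t)u(t)$, $0\le t\le1$, with $\norm{b_j(t)}\le C$ for some $C$.
Its Picard series is a power series in $\bs$ dominated by that of
$e^{C\norm{\bs}}$. So the family $\rho_\bs$ is a point
$$
\rho\in Y(\mathcal E)\subset Y(F).
$$

For a point $y$ of $Y$ over a field, let $\End y$ be the space of matrices
commuting with the components of $y$. Put
$$
\delta:=\dim_F\End\rho,\qquad
J:=\{\bs\in\CC^n:\dim\End\rho_\bs\ne\delta\}.
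$$
The space $\End\rho_\bs$ is the kernel of a matrix whose entries are entire
functions of $\bs$. Considering its minors, we see that $\delta$ is the minimum
of $\dim\End\rho_\bs$ and that $J$ is a proper analytic subset of $\CC^n$.

\subsection{The main theorem}

\begin{theorem}\label{main}
(i) A pencil $\nabla$ has periodic monodromy if and only if there are a nonempty
affine open set $U\subset(\CC^\times)^n$, a finite unramified Galois cover
$p:\widetilde U\to U$ and a Galois-stable representation
$\eta:\Gamma\to GL_N(\CC[\widetilde U])$ such that
\begin{equation}\label{iso}
\rho_\bs\cong\eta|_{E(\bs)}\quad\text{for all }\bs\in E^{-1}(U)\setminus J.
\end{equation}

(ii) Such an $\eta$ is unique up to conjugation by $GL_N(\overline K)$.

(iii) For a pencil with periodic monodromy, $U,p,\eta$ can be chosen so that
\eqref{iso} holds on the whole of $E^{-1}(U)$ if and only if $E(J)$ is not
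Zariski dense in $(\CC^\times)^n$.
\end{theorem}

\begin{proof}
(i) If \eqref{iso} holds, then $S_j$ contains the complement of the proper
analytic subset $E^{-1}(U^c)\cup J\cup(J-\be_j)$, so the monodromy is periodic by
Baire's theorem.

Conversely, suppose that the monodromy is periodic. We take $\overline K$ inside
$\overline F$, and let $O\subset Y(\overline F)$ be the conjugacy class of
$\rho$. No nonzero entire function vanishes on $S_j$, so Lemma \ref{special}
applied to $(\rho,\tau_j\rho)$ gives $\tau_j\rho\in O$.

{\it Step 1. The closure of $O$ has equations over $K$.} Let $I$ be the kernel of
the homomorphism
$$
F[Y]\to F[GL_N],\qquad P\mapsto P(g\rho g^{-1}).
$$
Kernels commute with field extension, so $I\otimes_F\overline F$ is the ideal of
the Zariski closure $\overline O$. Applying $\tau_j$ to coefficients carries $I$
to the kernel attached to $\tau_j\rho$. Since $\tau_j\rho\in O$, this kernel is
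again $I$.

Choose $k$ such that $I$ is generated by its subspace $I_{\le k}$ of polynomials
of degree $\le k$, and order the monomials of degree $\le k$. The space
$I_{\le k}$ has a unique basis $P_1,\dots,P_m$ in reduced row echelon form. By
uniqueness, each $P_l$ is fixed by all $\tau_j$. So its coefficients lie in $K$,
by Proposition \ref{fixed}. Clearing denominators, we may assume that
$P_l=P_l(\bq,y)$ is a complex polynomial in $\bq$ and $y$.

{\it Step 2. These equations determine the class of $\rho_\bs$.} For an
algebraically closed field $L\supset\CC$ and $\ba\in L^n$, put
$$
W_\ba(L):=\{y\in Y(L):\ P_1(\ba,y)=\dots=P_m(\ba,y)=0,\ \dim\End y=\delta\}.
$$
The entire functions $P_l(E(\bs),\rho_\bs)$ are identically zero, because
$P_l\in I$. Hence
\begin{equation}\label{member}
\rho_\bs\in W_{E(\bs)}(\CC)\iff\bs\notin J.
\end{equation}
The conjugacy class of $y$ has dimension $N^2-\dim\End y$, and
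$\overline O\setminus O$ is a union of classes of dimension smaller than $\dim O$
(\cite{B}, Proposition I.1.8). Therefore $W_\bq(\overline F)=O$. Now ``$W_\ba$ is
exactly one conjugacy class'' is an algebraic condition on $\ba$. So by Lemma
\ref{special}, $W_\bq(\overline K)$ is exactly one conjugacy class, and so is
$W_\ba(\CC)$ for all $\ba$ in some nonempty affine open set
$U\subset(\CC^\times)^n$.

{\it Step 3. The choice of $\eta$.} Take any $\eta\in W_\bq(\overline K)$. It is a
representation of $\Gamma$, being conjugate to $\rho$ over $\overline F$. It is
Galois-stable, since ${\rm Gal}(\overline K/K)$ preserves $W_\bq(\overline K)$.
Shrink $U$ so that $\eta$ is defined on a finite unramified Galois cover of $U$
and, using Lemma \ref{special}, so that $\eta|_\ba\in W_\ba(\CC)$ for all
$\ba\in U$. Then for $\bs\in E^{-1}(U)$, \eqref{member} reads
\begin{equation}\label{sharp}
\rho_\bs\cong\eta|_{E(\bs)}\iff\bs\notin J.
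\end{equation}
This proves (i).

(ii) Let $U',p',\eta'$ also satisfy \eqref{iso}. By \eqref{member},
$\eta'|_\ba\in W_\ba(\CC)$ for all $\ba\in U'\cap E(\CC^n\setminus J)$. This set is
nonempty and open in the Euclidean topology, so its preimage under $p'$ is Zariski
dense. By Lemma \ref{special}, $\eta'$ belongs to $W_\bq(\overline K)$, which is
the conjugacy class of $\eta$.

(iii) If $E(J)$ is not Zariski dense, shrink $U$ so that it misses $E(J)$.
Conversely, suppose that $\rho_\bs\cong\eta'|_{E(\bs)}$ on all of $E^{-1}(U')$. We
have just seen that $\eta'\in W_\bq(\overline K)$, so Step 3 applies to $\eta'$
and gives \eqref{sharp} over some nonempty Zariski open subset of $U'$. This
subset misses $E(J)$.
\end{proof}

\begin{remark}
The pencil enters only through the inclusion $\rho\in Y(\mathcal E)$. So the proof
applies to any exponentially bounded holomorphic family of representations of a
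finitely generated group, for example to the monodromy of the affine pencils of
\cite{EV}, Remark 3.2.
\end{remark}

\section{Examples}

\subsection{Generically semisimple monodromy}

Let $\nabla$ have periodic monodromy, and let $U,\eta$ be as in Step 3 above.

\begin{proposition}\label{semisimple}
(i) For every $\bs\in E^{-1}(U)$, including $\bs\in J$, the representations
$\rho_\bs$ and $\eta|_{E(\bs)}$ have the same semisimplification.

(ii) Suppose that the set of $\bs$ for which $\rho_\bs$ is semisimple lies in no
proper analytic subset. Then, after shrinking $U$, we have
$\rho_\bs\cong\eta|_{E(\bs)}$ for all $\bs\in E^{-1}(U)$. Thus in this case
Theorem 3.9 of \cite{EV} holds as printed.
\end{proposition}

\begin{proof}
(i) For $\gamma\in\Gamma$, the function
${\rm tr}\,\eta(\gamma)\in\CC[\widetilde U]$ is Galois invariant, so it lies in
$\CC[U]$. It equals ${\rm tr}\,\rho(\gamma)$ in $F$, since $\eta\in O$. Hence
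$\rho_\bs$ and $\eta|_{E(\bs)}$ have the same character, and the character
determines the semisimplification.

(ii) Semisimplicity is an algebraic condition: every invariant subspace has an
invariant complement. By Lemma \ref{special}, $\rho$ is semisimple over
$\overline F$. Hence so is $\eta$, and after shrinking $U$ so are all
$\eta|_\ba$. By (i), $\eta|_{E(\bs)}$ is then the semisimplification of
$\rho_\bs$, and therefore a limit of conjugates of $\rho_\bs$. It follows that
$\dim\End\rho_\bs\le\dim\End\eta|_{E(\bs)}=\delta$. So $\bs\notin J$, and
\eqref{sharp} applies.
\end{proof}

\subsection{A pencil with unipotent monodromy}

In general the set $J$ cannot be omitted from \eqref{iso}.

\begin{example}\label{counter}
Let $X=\CC^\times$, $n=N=2$, $\ell(\bs):=s_1+\sqrt2\,s_2$, and
$$
\nabla(\bs)=d-\ell(\bs)\begin{pmatrix}0&1\\0&0\end{pmatrix}\frac{dx}{x}.
$$
The monodromy around $0$ is
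$\left(\begin{smallmatrix}1&2\pi i\ell(\bs)\\0&1\end{smallmatrix}\right)$. It is
the identity on the line $J=\{\ell=0\}$, and is conjugate to
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ elsewhere. So
$\nabla$ has periodic monodromy.

On $J=\{(-\sqrt2\,t,t):t\in\CC\}$ the monomials $q_1^kq_2^l$ become the
exponentials $e^{2\pi i(l-\sqrt2k)t}$. These are distinct, hence linearly
independent. Thus $E(J)$ is Zariski dense, and every nonempty Zariski open set $U$
contains $E(\bs)$ for some $\bs\in J$. For this $\bs$ the representation
$\rho_\bs$ is trivial and $\rho_{\bs+\be_1}$ is not, although
$E(\bs)=E(\bs+\be_1)$. So no $\eta$ satisfies $\rho_\bs\cong\eta|_{E(\bs)}$ on all
of $E^{-1}(U)$.
\end{example}

\begin{remark}
The discrepancy with \cite{EV} arises in the proof of Theorem 2.5 there. The slice
is known to meet the orbit of $\rho_\bs$ only for $\bs$ outside a proper analytic
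subset of $\CC^n$. As the example shows, such a subset cannot always be avoided by
shrinking $U$.
\end{remark}

\end{document}
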